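\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\hGr}{\widehat{\mathrm{Gr}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tLG}{\widetilde{LG}}
\DeclareMathOperator{\ord}{ord}
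\DeclareMathOperator{\Spec}{Spec}

\title{Pointwise irreducibility of the Borel--Weil representations of Witt vector loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete discretely valued field of mixed characteristic with algebraically closed residue field, and let $\cL$ be the determinant bundle on the Witt vector affine Grassmannian $\Gr$ of $\SL_n$. Bhatt and Scholze asked whether the projective representation of $\SL_n(K)$ on $\rH^0(\Gr,\cL)$ is topologically irreducible. For $n\geqslant 3$, we prove that it is irreducible for the topology of pointwise convergence. More strongly, every non-zero subrepresentation which is closed for the inverse limit topology interpolates arbitrary values on any zero-dimensional closed subset. Both statements are false in equal characteristic. We do not settle irreducibility for the inverse limit topology itself.
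\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$, and let $K$ be a finite extension of $W(k)[1/p]$ of degree $e$, with ring of integers $\cO$ and uniformiser $\pi$. The $\cO$-lattices of determinant one in $K^n$ are the $k$-points of the Witt vector affine Grassmannian $\Gr$ of $\SL_n$. After work of Haboush, Kreidl and Zhu (see \cite{Hab,Kre,Zhu}), Bhatt and Scholze showed in \cite{BS} that $\Gr$ is a union of perfections of projective schemes $X_1\subseteq X_2\subseteq\cdots$. They also constructed an ample line bundle $\cL$ on it, and a central extension $\tG$ of $\SL_n(K)$ by $k^\times$ which acts on $\cL$. For each $m\geqslant 1$ one thus has a representation of $\tG$,
\begin{equation}\label{eq:M}
M=\rH^0(\Gr,\cL^m)=\varprojlim_b \rH^0(X_b,\cL^m).
\end{equation}

For the loop group over $\mathbb{C}$, the corresponding space is dual to an irreducible integrable highest weight module, by the Borel--Weil theorem of Kumar and Mathieu (see \cite{Kum,Mat}). When $m=1$ this module is the basic representation, which lives in a Fock space. Among the questions raised in \cite[\S 10]{BS} is whether \eqref{eq:M} is topologically irreducible for $m=1$.

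The analogy with $k(\!(t)\!)$ predicts a negative answer. Indeed, $\Gr$ is covered by \emph{lines}, which are perfected projective lines on which $\cL$ has degree one. In an affine coordinate $a$, the sections of $\cL$ on a line are spanned by the $a^r$ with $r\in\Z[1/p]$ and $0\leqslant r\leqslant 1$. Over $k(\!(t)\!)$, those sections on the perfection of $\Gr$ which only involve $1$ and $a$ on each line form a proper non-zero subrepresentation. It is cut out by linear relations between the values at three collinear points.

We show that in mixed characteristic, for $n\geqslant 3$, there are no such relations between any number of points. Call a subset of $\Gr(k)$ \emph{discrete} if it meets each $X_b$ in a finite set.

\begin{thmi}[see Theorems \ref{thm:finite} and \ref{thm:discrete}]\label{thmi:main}
Let $n\geqslant 3$ and $m\geqslant 1$, and let $M'\subseteq M$ be a non-zero $\tG$-stable subspace.
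\begin{enumerate}
\item For every finite $\Sigma\subseteq\Gr(k)$, the evaluation map $M'\to\prod_{\Lambda\in\Sigma}\cL^m_\Lambda$ is surjective. In particular, $M$ is topologically irreducible for the topology of pointwise convergence.
\item If $M'$ is closed for the inverse limit topology, then the evaluation map is surjective for every discrete $\Sigma\subseteq\Gr(k)$.
\end{enumerate}
\end{thmi}

There is no restriction on $p$ or on $e$. On the other hand, Theorem \ref{thmi:main} falls short of a full answer to the question of Bhatt and Scholze. The inverse limit topology on \eqref{eq:M} is finer than that of pointwise convergence, and we do not prove that $M'$ is dense for it (see \S\ref{ss:open}). We also make no claim for $n=2$.

The proof has two independent halves, which we now describe.

\medskip\noindent\textbf{Dwork's trick for loop groups.}
The first half determines $M'$ along a line. It is the only place where we use that $K$ has characteristic zero.

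\begin{thmi}[see Theorem \ref{thm:line}]\label{thmi:line}
Let $n\geqslant 3$. Every non-zero $\tG$-stable subspace of $\rH^0(\Gr,\cL)$ surjects onto $\rH^0(\ell,\cL)$ for every line $\ell$.
\end{thmi}

To explain this, let $\nu_d$ be the infimum of the orders to which sections in $M'$ are constant along a root curve $a\mapsto 1+[a]\pi^{-d}E_{ij}$. Root curves with a pole of order $d$ are iterated commutators of those with a simple pole, and this gives $\nu_d\geqslant\nu_1/d$. In the opposite direction, taking a $p^j$-th power lowers the order of the pole by $ej$, while it multiplies the order of constancy by at least $p^j$. Therefore,
\begin{equation}\label{eq:dwork}
\nu_1\geqslant p^j\,\nu_{ej+1}\geqslant\frac{p^j}{ej+1}\,\nu_1 .
\end{equation}
As $\nu_1$ is finite, it must vanish.

\medskip\noindent\textbf{Reduction to a line.}
The second half is group theory. Let $\cV=\bigoplus_{\Lambda\in\Gr(k)}\cL^{-m}_\Lambda$, and view its elements as possible linear relations between the values of a section.

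\begin{thmi}[see Theorem \ref{thm:reduction}]\label{thmi:reduction}
Let $n\geqslant 3$. Every non-zero $\tG$-stable subspace of $\cV$ contains a non-zero element supported on a line.
\end{thmi}

\medskip\noindent\textbf{Relation to earlier work.}
The only deep input is the construction of $\Gr$, $\cL$ and $\tG$ in \cite{BS}. The Frobenius geometry of Schubert varieties in $\Gr$ has been studied by Cass and Louren\c{c}o in \cite{CL}, but we know of no published result on the subrepresentations of \eqref{eq:M}.

Beating a linear loss by an exponential gain from Frobenius, as in \eqref{eq:dwork}, is a form of Dwork's trick (cf.\ \cite{Katz}). The identity $(g-1)^{p^j}=g^{p^j}-1$ has a similar role in the work of Ardakov, Wei and Zhang on Iwasawa algebras (see \cite{AWZ}). Theorem \ref{thmi:reduction} uses the minimal support argument from the theory of group rings (cf.\ \cite{Pas}). Invariant ideals in group rings of additive and unipotent groups were studied in this spirit by Brookes--Evans and Putman--Snowden (see \cite{BE,PS}).

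\medskip\noindent\textbf{Global notation and conventions.}
We keep $p,k,K,\cO,\pi,e$ as above, and fix $n\geqslant 3$ and $m\geqslant 1$.
\begin{itemize}
\item All schemes are perfect $k$-schemes. In particular, $\A^d=\Spec k[a_1^{1/p^\infty},\dots,a_d^{1/p^\infty}]$. Its functions are called \emph{perfect polynomials}, and they are determined by their values on $k^d$.
\item For a perfect polynomial $f(a)$, we write $\ord(f)$ for the least exponent occurring in it, with $\ord(0)=\infty$.
\item For a perfect $k$-algebra $R$, we set $\cO_R=W(R)\otimes_{W(k)}\cO$ and $K_R=\cO_R[1/p]$. The Teichm\"uller lift is denoted by $[-]$.
\item $e_1,\dots,e_n$ is the standard basis of $K^n$, the $E_{ij}$ are the matrix units, and $\Lambda_0=\cO^n$.
\item A \emph{subrepresentation} is a $\tG$-stable $k$-subspace, not necessarily closed.
\end{itemize}

\section{Preliminaries on the Witt vector affine Grassmannian}

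In this section we state what we need from \cite{BS}, and deduce some elementary facts about root subgroups and lines.

\subsection{The determinant bundle and the central extension}

For a perfect $k$-algebra $R$, let $LG(R)=\SL_n(K_R)$. Let $\Gr(R)$ be the set of finite projective $\cO_R$-submodules $\Lambda\subseteq K_R^n$ with $\Lambda[1/p]=K_R^n$ and $\det\Lambda=\cO_R$. Let $X_b\subseteq\Gr$ be defined by the condition $\pi^b\cO_R^n\subseteq\Lambda\subseteq\pi^{-b}\cO_R^n$.

\begin{thm}[{\cite[Theorems 1.1, 5.7 and 8.3, and \S\S 9--10]{BS}}]\label{thm:BS}
The following hold.
\begin{enumerate}
\item Each $X_b$ is the perfection of a projective $k$-scheme.
\item There is a line bundle $\cL$ on $\Gr$ whose restriction to $X_b$ is ample and isomorphic to $\widetilde{\det}(\pi^{-b}\Lambda_0/\Lambda)$. Here $\widetilde{\det}$ is multiplicative in short exact sequences, and is the usual determinant on finite projective $R$-modules.
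\item There is a central extension of Zariski sheaves $1\to\mathbb{G}_m\to\tLG\to LG\to 1$ and an action of $\tLG$ on $\cL$ which lifts that of $LG$ on $\Gr$, and for which $\mathbb{G}_m$ acts by scalars.
\end{enumerate}
\end{thm}

For ramified $K$, the data in (2) and (3) are pulled back from those for $\SL_{ne}$ over $W(k)$, by choosing a $W(k)$-basis of $\cO$.

\begin{nota}
Set $\tG=\tLG(k)$, and let $\hGr\to\Gr$ be the $\mathbb{G}_m$-torsor of trivialisations of $\cL^{-1}$. Fix a point $v_0\in\hGr(k)$ above $\Lambda_0$. We regard $s\in M=\rH^0(\Gr,\cL^m)$ as a function on $\hGr$ which satisfies $s(tv)=t^ms(v)$ for $t\in k^\times$.
\end{nota}

As $X_b$ is reduced and its $k$-points are dense, a section vanishes on $X_b$ if and only if it vanishes at each $k$-point. Moreover, $\tG$ acts transitively on $\hGr(k)$. So, the sections in a non-zero subrepresentation have no common zero.

\subsection{Unipotent curves}

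The central extension splits canonically along families parametrised by affine spaces.

\begin{lem}\label{lem:lift}
Let $f\colon\A^d\to LG$ be a morphism with $f(0)=1$. Then, $f$ has a unique lift $\tilde f\colon\A^d\to\tLG$ with $\tilde f(0)=1$. If $f(a)$ fixes $\Lambda\in\Gr(k)$ for all $a\in k^d$, then $\tilde f(a)$ fixes every point $v$ of $\hGr(k)$ above $\Lambda$.
\end{lem}
\begin{proof}
The ring of functions on $\A^d$ is an increasing union of polynomial rings. So, its Picard group is trivial and its unit group is $k^\times$. This proves the first claim. For the second, we have $\tilde f(a)v=t(a)v$ for a unit $t$ on $\A^d$ with $t(0)=1$, and hence $t=1$.
\end{proof}

\begin{construction}
For a matrix $x\in\mathrm{M}_n(K)$ with $x^2=0$, we let $u_x\colon\A^1\to\tLG$ be the lift of $a\mapsto 1+[a]x$ given by Lemma \ref{lem:lift}.
\end{construction}

\begin{lem}\label{lem:relations}
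Let $x$ and $y$ be matrices of square zero.
\begin{enumerate}
\item If $xy=yx=0$, then $u_x(a)$ commutes with $u_y(b)$, and $u_x(a)u_y(a)=u_{x+y}(a)$.
\item For $\gamma\in\tG$ with image $\bar\gamma\in\SL_n(K)$, we have $\gamma u_x(a)\gamma^{-1}=u_{\bar\gamma x\bar\gamma^{-1}}(a)$.
\item For distinct indices $i,j,l$ and $c,c'\in K$, we have
$[u_{cE_{ij}}(a),u_{c'E_{jl}}(b)]=u_{cc'E_{il}}(ab)$.
\item If $\Lambda\in\Gr(k)$ and $x\Lambda\subseteq\Lambda$, then $u_x(a)$ fixes every point above $\Lambda$ for all $a\in k$.
\end{enumerate}
\end{lem}
\begin{proof}
The identities in (1)--(3) hold in $LG$, where for (3) one uses that $[ab]=[a][b]$. Both sides of each identity equal $1$ at the origin, so they agree by the uniqueness in Lemma \ref{lem:lift}. Claim (4) follows from the second part of that lemma.
\end{proof}

\subsection{The standard line}\label{ss:line}

Consider the two lattices
\[
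\Lambda_-=\langle e_1,\dots,e_{n-1},\pi e_n\rangle\subseteq\Lambda_+=\langle\pi^{-1}e_1,e_2,\dots,e_n\rangle .
\]
The quotient $\Lambda_+/\Lambda_-$ is a $k$-vector space with basis $\pi^{-1}e_1,e_n$. The points of $\Gr$ lying between $\Lambda_-$ and $\Lambda_+$ therefore form a closed subscheme $\ell\simeq\mathbb{P}^1$. By a \emph{line} we mean a translate of $\ell$.

Theorem \ref{thm:BS} (2) identifies $\cL|_\ell$ with the tautological quotient $\Lambda_+/\Lambda$, i.e., with $\cO_{\mathbb{P}^1}(1)$. Set
\[
u=u_{\pi^{-1}E_{1n}} .
\]
Then, $a\mapsto u(a)v_0$ trivialises $\cL^{-1}$ over the standard chart $\A^1\subseteq\ell$. Such a trivialisation is unique up to a constant. So, $s\mapsto s(u(a)v_0)$ identifies $\rH^0(\ell,\cL^m)$ with the span of the $a^r$ for $r\in\Z[1/p]\cap[0,m]$.

The following is the perfect version of a familiar property of symmetric powers (cf.\ \cite{Doty}).

\begin{lem}\label{lem:digits}
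Let $M'\subseteq M$ be a non-zero subrepresentation. Its image in $\rH^0(\ell,\cL^m)$ is spanned by the monomials $a^r$ with $r$ in a set $\Xi=\Xi(M')$ such that:
\begin{enumerate}
\item if $r\in\Xi$, then $m-r\in\Xi$;
\item if $r\in\Xi$, and each base $p$ digit of $r'\in\Z[1/p]_{\geqslant0}$ is at most the corresponding digit of $r$, then $r'\in\Xi$;
\item $0$ and $m$ belong to $\Xi$.
\end{enumerate}
Here we always use terminating base $p$ expansions.
\end{lem}
\begin{proof}
Let $\SL_2(\cO)$ act on $K^n$ via the vectors $\pi^{-1}e_1$ and $e_n$, fixing the remaining $e_i$. It preserves $\Lambda_\pm$, and acts on $\ell$ through its quotient $\SL_2(k)$. Automorphisms of a line bundle on $\ell$ are scalars, so the lifts of its elements to $\tG$ act on $\rH^0(\ell,\cL^m)$ in the standard way up to scalars. The image of $M'$ is thus stable under $\SL_2(k)$.

The diagonal torus acts on the monomials by distinct characters, so this image is spanned by monomials. The Weyl element gives (1). If $r=\sum_i r_ip^i$ with $0\leqslant r_i<p$, then
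\[
(a+1)^r=\textstyle\prod_i\big(a^{p^i}+1\big)^{r_i}
\]
has a non-zero coefficient at every $a^{r'}$ as in (2), which proves (2). Finally, $\Xi$ is non-empty because $M'$ has no common zero, so (3) follows from (2) and (1).
\end{proof}

\section{Restriction to a line}

In this section we prove Theorem \ref{thmi:line}. We fix a non-zero subrepresentation $M'\subseteq M$.

\subsection{The order of a curve}

\begin{defn}
The \emph{order} of a morphism $h\colon\A^1\to\tLG$ is
\[
\nu(h)=\inf_{s\in M'}\ord\big(s(h(a)v_0)-s(v_0)\big)\in[0,\infty].
\]
\end{defn}

Note that $\nu(u)$ is the infimum of the positive elements of $\Xi(M')$. So, Lemma \ref{lem:digits} (3) gives
\begin{equation}\label{eq:finite}
\nu(u)\leqslant m .
\end{equation}

\begin{lem}\label{lem:family}
Let $g\colon\A^d\to\tLG$ and $h\colon\A^1\to\tLG$ be morphisms, and let $s\in M'$. Then, in every monomial of the perfect polynomial
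\[
s\big(g(b)h(a)v_0\big)-s\big(g(b)v_0\big),
\]
the exponent of $a$ is at least $\nu(h)$.
\end{lem}
\begin{proof}
For fixed $b\in k^d$, the function $v\mapsto s(g(b)v)$ belongs to $M'$. So, for $r<\nu(h)$, the coefficient of $a^r$ is a perfect polynomial in $b$ which vanishes on $k^d$, and hence is zero.
\end{proof}

Products, inverses and powers of morphisms to $\tLG$ are taken pointwise below.

\begin{prop}\label{prop:order}
Let $h,h_1,h_2\colon\A^1\to\tLG$ be morphisms.
\begin{enumerate}
\item We have $\nu(h_1h_2)\geqslant\min\{\nu(h_1),\nu(h_2)\}$ and $\nu(h^{-1})=\nu(h)$.
\item For an integer $d\geqslant1$, the morphism $a\mapsto h(a^d)$ has order $d\,\nu(h)$.
\item If $\gamma\in\tG$ lies above $\SL_n(\cO)$, then $\nu(\gamma h\gamma^{-1})=\nu(h)$.
\item If $h(a)$ commutes with $h(b)$ for all $a,b\in k$, and $q$ is a power of $p$, then $\nu(h^q)\geqslant q\,\nu(h)$.
\end{enumerate}
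\end{prop}
\begin{proof}
Apply Lemma \ref{lem:family} to the pair $(h_1,h_2)$ and set $b=a$. This shows that
\[
\ord\big(s(h_1(a)h_2(a)v_0)-s(h_1(a)v_0)\big)\geqslant\nu(h_2),
\]
which gives the first claim in (1). Taking $h_1=h^{-1}$ and $h_2=h$ gives $\nu(h^{-1})\geqslant\nu(h)$, and equality follows by symmetry. Claim (2) is clear.

For (3), write $\gamma^{-1}v_0=tv_0$ with $t\in k^\times$, and set $s'(v)=s(\gamma v)$. Then,
\[
s(\gamma h(a)\gamma^{-1}v_0)-s(v_0)=t^m\big(s'(h(a)v_0)-s'(v_0)\big),
\]
and $s\mapsto s'$ is a bijection of $M'$.

For (4), let $s\in M'$ and consider the $q$-fold difference
\[
F(a_1,\dots,a_q)=\sum_{I\subseteq\{1,\dots,q\}}(-1)^{q-|I|}\,s\Big(\prod_{i\in I}h(a_i)\,v_0\Big).
\]
Fix an index $i$, and pair each $I$ not containing $i$ with $I\cup\{i\}$. As the factors commute, we may put $h(a_i)$ on the right. Thus, $F$ is a signed sum of expressions $s(g\,h(a_i)v_0)-s(gv_0)$, where $g$ depends only on the other variables. By Lemma \ref{lem:family}, the exponent of $a_i$ in every monomial of $F$ is at least $\nu(h)$. As $i$ was arbitrary, every monomial of $F$ has total degree at least $q\,\nu(h)$. But, in characteristic $p$ we have
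\[
F(a,\dots,a)=\sum_{i=0}^q(-1)^{q-i}\binom qi s\big(h(a)^iv_0\big)=s\big(h(a)^qv_0\big)-s(v_0),
\]
and (4) follows.
\end{proof}

\subsection{Commutators and $p$-th powers}

We now prove the two inequalities in \eqref{eq:dwork}.

\begin{lem}\label{lem:linear}
For $d\geqslant1$, $c\in\pi^{-d}\cO^\times$ and $i\neq l$, we have $\nu(u_{cE_{il}})\geqslant\nu(u)/d$.
\end{lem}
\begin{proof}
Suppose first that $d=1$. As $n\geqslant3$, there is a monomial matrix in $\SL_n(\cO)$ which sends $e_1$ to $\pi c\,e_i$ and $e_n$ to $e_l$. It conjugates $\pi^{-1}E_{1n}$ to $cE_{il}$, so the claim follows from Lemma \ref{lem:relations} (2) and Proposition \ref{prop:order} (3).

Assume the claim for $d$, and let $c\in\pi^{-d-1}\cO^\times$. Choose an index $j$ different from $i$ and $l$. By Lemma \ref{lem:relations} (3),
\[
u_{cE_{il}}(a^{d+1})=\big[u_{\pi cE_{ij}}(a^d),\,u_{\pi^{-1}E_{jl}}(a)\big].
\]
By induction and Proposition \ref{prop:order} (2), both entries of the commutator have order at least $\nu(u)$. So does the commutator, by Proposition \ref{prop:order} (1). Hence, $(d+1)\,\nu(u_{cE_{il}})\geqslant\nu(u)$.
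\end{proof}

\begin{prop}\label{prop:zero}
We have $\nu(u)=0$.
\end{prop}
\begin{proof}
Choose $j$ with $p^j>ej+1$, and set $c=\pi^{-1}p^{-j}$, an element of $\pi^{-(ej+1)}\cO^\times$. Let $w=u_{cE_{1n}}$. By Lemma \ref{lem:relations} (1), the elements $w(a)$ commute with each other and $w^{p^j}=u$. So, Proposition \ref{prop:order} (4) and Lemma \ref{lem:linear} give
\[
\nu(u)\geqslant p^j\,\nu(w)\geqslant\frac{p^j}{ej+1}\,\nu(u).
\]
As $\nu(u)$ is finite by \eqref{eq:finite}, it is zero.
\end{proof}

\begin{thm}\label{thm:line}
The set $\Xi(M')$ contains $\Z[1/p]\cap[0,1)$. In particular, if $m=1$, then $M'$ surjects onto the space of sections of $\cL$ on any line.
\end{thm}
\begin{proof}
By Proposition \ref{prop:zero}, the set $\Xi$ has arbitrarily small positive elements. So, by Lemma \ref{lem:digits} (2) it contains $p^{-j}$ for arbitrarily large $j$. By Lemma \ref{lem:digits} (1) it then contains
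\[
m-p^{-j}=(m-1)+\textstyle\sum_{i=1}^j(p-1)p^{-i}.
\]
Using Lemma \ref{lem:digits} (2) again, it contains $p^{-j}\Z\cap[0,1)$. This proves the first claim. If $m=1$, then also $1\in\Xi$, so $M'$ surjects onto $\rH^0(\ell,\cL)$. The case of other lines foll by translation.
\end{proof}

\section{Linear relations between lattices}

In this section we prove Theorem \ref{thmi:reduction}. Recall that $\cV=\bigoplus_{\Lambda\in\Gr(k)}\cL^{-m}_\Lambda$. We shall shrink the support of an element of $\cV$ three times, and each time we rely on the following observation.

\begin{lem}\label{lem:free}
Let $B$ be an abelian group. A non-zero element of $k[B]$ is invariant under translation by only finitely many elements of $B$.
\end{lem}
\begin{proof}
Its stabiliser acts freely on its support, which is finite and non-empty.
\end{proof}

\subsection{Orbits of an abelian unipotent radical}

Let $H=Ke_1\oplus\dots\oplus Ke_{n-1}$, and let $\lambda\colon K^n\to K$ be the last coordinate. For $y\in H$, let $x_y$ be the endomorphism $z\mapsto\lambda(z)y$ of $K^n$, and set $\tau(y)=u_{x_y}(1)$. By Lemma \ref{lem:relations} (1), the map $\tau\colon H\to\tG$ is a homomorphism.

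For $\Lambda\in\Gr(k)$, write $\lambda(\Lambda)=\pi^c\cO$. Then, the stabiliser of $\Lambda$ in $H$ is the lattice
\[
S_\Lambda=\{y\in H: x_y\Lambda\subseteq\Lambda\}=\pi^{-c}(\Lambda\cap H).
\]

\begin{lem}\label{lem:orbits}
Two points of $\Gr(k)$ lie in the same $H$-orbit if and only if they have the same stabiliser in $H$.
\end{lem}
\begin{proof}
One direction is clear, as $H$ is abelian. Conversely, the equality $\det\Lambda=\cO$ gives $\det(\Lambda\cap H)=\pi^{-c}\cO$, and hence $\det S_\Lambda=\pi^{-nc}\cO$. So, $S_\Lambda$ determines both $c$ and $\Lambda\cap H$. Finally, we have $\Lambda=(\Lambda\cap H)\oplus\cO\cdot\pi^c(e_n+y)$ for some $y\in H$, and $H$ acts on $y$ by translation.
\end{proof}

Thus, we have a decomposition $\cV=\bigoplus_S\cV_S$, where $\cV_S$ consists of the elements supported on the orbit with stabiliser $S$. By Lemma \ref{lem:relations} (4), the group $\tau(S)$ acts trivially on $\cV_S$. So, $\cV_S$ is a free $k[H/S]$-module of rank one. We write $S_0=\cO^{n-1}$ for the stabiliser of $\Lambda_0$.

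\begin{prop}\label{prop:oneorbit}
If $N\subseteq\cV$ is a non-zero subrepresentation, then $N\cap\cV_{S_0}\neq0$.
\end{prop}
\begin{proof}
Choose a non-zero $\phi=\sum_S\phi_S$ in $N$ with the least possible number of non-zero components. Suppose that $\phi_S$ and $\phi_{S'}$ are both non-zero with $S\neq S'$. After exchanging them, we may assume that $S'\not\subseteq S$. The image of $S'$ in $H/S$ is a non-zero $\cO$-module, so it is infinite.

By Lemma \ref{lem:free}, there is $y\in S'$ with $\tau(y)\phi_S\neq\phi_S$. As $\tau(y)$ preserves each summand and is trivial on $\cV_{S'}$, the element $\tau(y)\phi-\phi$ of $N$ is non-zero and has fewer non-zero components than $\phi$. This is a contradiction, so $\phi\in\cV_S$ for a single $S=S_\Lambda$.

Choose $g\in\mathrm{GL}(H)$ with $g(\Lambda\cap H)=\cO^{n-1}$. The element $\mathrm{diag}(g,\det g^{-1})$ of $\SL_n(K)$ carries the $H$-orbit of $\Lambda$ to that of $\Lambda_0$. So, any lift of it to $\tG$ carries $\phi$ to a non-zero element of $N\cap\cV_{S_0}$.
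\end{proof}

\subsection{Invariant ideals in a group ring}

Consider the groups
\[
Z=(\pi^{-1}\cO/\cO)\,e_1\ \subseteq\ B_1=(K/\cO)\,e_1\ \subseteq\ B=H/S_0=(K/\cO)^{n-1}.
\]

\begin{prop}\label{prop:ideal}
Let $J\subseteq k[B]$ be a non-zero ideal which is stable under $\SL_{n-1}(\cO)$. Then, $J\cap k[Z]\neq0$.
\end{prop}
\begin{proof}
We first show that $J_1=J\cap k[B_1]$ is non-zero. Choose a non-zero $\phi\in J$ whose support meets the least possible number of cosets of $B_1$. After a translation, we may assume that one of these is $B_1$ itself. Suppose that there is another one, say $z+B_1$, and choose $j\geqslant2$ with $z_j\neq0$ in $K/\cO$.

For $c\in\cO$, consider the transvection $\sigma_c(y)=y+cy_je_1$. It preserves every coset of $B_1$, fixes $B_1$ pointwise, and translates $z+B_1$ by $cz_je_1$. As $\cO z_j$ is infinite, Lemma \ref{lem:free} shows that $\sigma_c\phi\neq\phi$ for some $c$. But, $\sigma_c\phi-\phi$ lies in $J$ and its support meets fewer cosets, a contradiction. So, $J_1\neq0$.

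The ideal $J_1$ of $k[B_1]$ is stable under the scaling action of $\cO^\times$ on $B_1$, because $\mathrm{diag}(t,t^{-1},1,\dots,1)$ lies in $\SL_{n-1}(\cO)$. Now, choose a non-zero $\phi\in J_1$ whose support meets the least possible number of cosets of $Z$, and translate it so that $Z$ is one of them. Let $d\geqslant0$ be minimal such that $\pi^d$ kills the support of $\phi$, and suppose that $d\geqslant2$.

For $b\in k$, the unit $t_b=1+[b]\pi^{d-1}$ acts on the $\pi^d$-torsion of $B_1$ by
\[
y\longmapsto y+[b]\pi^{d-1}y .
\]
Here $\pi^{d-1}y$ lies in $Z$ and depends only on the coset $y+Z$. It is zero for the coset $Z$, and by the choice of $d$ it is non-zero for some coset which meets the support of $\phi$. So, Lemma \ref{lem:free} provides $b$ with $t_b\phi\neq\phi$, and the support of $t_b\phi-\phi$ meets fewer cosets of $Z$. This contradiction shows that $d\leqslant1$, i.e., that $\phi\in k[Z]$.
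\end{proof}

\begin{thm}\label{thm:reduction}
Every non-zero subrepresentation $N\subseteq\cV$ contains a non-zero element supported on the chart $\A^1\subseteq\ell$.
\end{thm}
\begin{proof}
Identify $k[B]$ with $\cV_{S_0}$ via $y\mapsto(\tau(y)v_0)^{\otimes m}$. Then, $N\cap\cV_{S_0}$ becomes an ideal $J$, which is non-zero by Proposition \ref{prop:oneorbit}.

Let $g\in\SL_{n-1}(\cO)$, and let $\gamma\in\tG$ lift $\mathrm{diag}(g,1)$. We have $\gamma\tau(y)\gamma^{-1}=\tau(gy)$ by Lemma \ref{lem:relations} (2), and $\gamma$ multiplies $v_0$ by a scalar. So, $\gamma$ acts on $k[B]$ as a scalar multiple of $g$, and $J$ is stable under $\SL_{n-1}(\cO)$. By Proposition \ref{prop:ideal}, it contains a non-zero element of $k[Z]$. Such an element is supported on the lattices $(1+[a]\pi^{-1}E_{1n})\Lambda_0$ for $a\in k$, as desired.
\end{proof}

\section{Interpolation and irreducibility}

In this section we combine the preceding results to prove Theorem \ref{thmi:main}. We then discuss its consequences and its limits.

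\subsection{Proof of the main theorem}

Evaluation gives a $\tG$-invariant pairing $\langle-,-\rangle\colon\cV\times M\to k$.

\begin{thm}\label{thm:finite}
Let $M'\subseteq M$ be a non-zero subrepresentation. Then, no non-zero element of $\cV$ annihilates $M'$. Equivalently, the map $M'\to\prod_{\Lambda\in\Sigma}\cL^m_\Lambda$ is surjective for every finite $\Sigma\subseteq\Gr(k)$.
\end{thm}
\begin{proof}
The annihilator of $M'$ is a subrepresentation of $\cV$. Suppose that it is non-zero. By Theorem \ref{thm:reduction}, there are distinct $a_1,\dots,a_t\in k$ and $c_1,\dots,c_t\in k^\times$, with $t\geqslant1$, such that
\[
\textstyle\sum_{i=1}^tc_i\,s(u(a_i)v_0)=0\qquad\text{for all }s\in M'.
\]
Choose a power $q\geqslant t$ of $p$. By Theorem \ref{thm:line}, for each $0\leqslant j<t$ there is $s\in M'$ with $s(u(a)v_0)=a^{j/q}$. Therefore,
\[
\textstyle\sum_{i=1}^tc_i\big(a_i^{1/q}\big)^j=0\qquad\text{for }0\leqslant j<t.
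\]
The elements $a_i^{1/q}$ are distinct, so their Vandermonde matrix is invertible. This is a contradiction.
\end{proof}

The topology of pointwise convergence on $M$ is the one induced from the product of the discrete spaces $\cL^m_\Lambda$ over $\Lambda\in\Gr(k)$. So, Theorem \ref{thm:finite} says exactly that every non-zero subrepresentation is dense for it.

To pass to infinite sets, we need to interpolate using sections which vanish on a given $X_b$.

\begin{lem}\label{lem:far}
Let $M'\subseteq M$ be a non-zero subrepresentation, let $b\geqslant1$, and let $M'_b\subseteq M'$ consist of the sections vanishing on $X_b$. For every finite $\Sigma\subseteq\Gr(k)$, the image of $M'_b$ in $\prod_{\Lambda\in\Sigma}\cL^m_\Lambda$ contains all tuples which vanish on $\Sigma\cap X_{4b}$.
\end{lem}
\begin{proof}
By duality, it suffices to show that any $\phi\in\cV$ which annihilates $M'_b$ is supported on $X_{4b}$.

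Fix $i\neq j$, and set $\gamma(a)=u_{\pi^{2b}E_{ij}}(a)$ for $a\in k$. Every $\Lambda\in X_b(k)$ satisfies $\pi^{2b}E_{ij}\Lambda\subseteq\pi^b\Lambda_0\subseteq\Lambda$. So, $\gamma(a)$ fixes every point above $X_b(k)$ by Lemma \ref{lem:relations} (4). It follows that for $s\in M'$, the section $v\mapsto s(\gamma(a)v)-s(v)$ lies in $M'_b$. Hence, $\gamma(a)\phi-\phi$ annihilates $M'$, and it is zero by Theorem \ref{thm:finite}.

Now, let $\Lambda$ be in the support of $\phi$. The morphism $a\mapsto\gamma(a)\Lambda$ takes values in this finite support, so it is constant. Thus, $\pi^{2b}E_{ij}\Lambda\subseteq\Lambda$ for all $i\neq j$. As $E_{ii}=E_{ij}E_{ji}$, we obtain that $\pi^{4b}\mathrm{M}_n(\cO)\Lambda\subseteq\Lambda$. The lattice $\mathrm{M}_n(\cO)\Lambda$ equals $\pi^{-c}\Lambda_0$ for some integer $c$, and so
\[
\pi^{4b-c}\Lambda_0\subseteq\Lambda\subseteq\pi^{-c}\Lambda_0 .
\]
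As $\det\Lambda=\cO$, we must have $0\leqslant c\leqslant4b$. Hence, $\Lambda$ lies in $X_{4b}$.
\end{proof}

\begin{thm}\label{thm:discrete}
Let $M'\subseteq M$ be a non-zero subrepresentation which is closed for the inverse limit topology. Then, the map $M'\to\prod_{\Lambda\in\Sigma}\cL^m_\Lambda$ is surjective for every discrete $\Sigma\subseteq\Gr(k)$.
\end{thm}
\begin{proof}
Let $f$ be an element of the target. By Theorem \ref{thm:finite}, there is $s_0\in M'$ which agrees with $f$ on $\Sigma\cap X_4$. Suppose that $b\geqslant1$ and that $s_0+\dots+s_{b-1}$ agrees with $f$ on $\Sigma\cap X_{4b}$. Applying Lemma \ref{lem:far} to the finite set $\Sigma\cap X_{4b+4}$, we find $s_b\in M'_b$ such that $s_0+\dots+s_b$ agrees with $f$ on this set. As $s_b$ vanishes on $X_b$, the series $\sum_bs_b$ converges in $M$. Its sum lies in $M'$ and restricts to $f$.
\end{proof}

\subsection{Consequences and sharpness}

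In equal characteristic, the Pl\"ucker map sends $\hGr$ equivariantly to a Fock space, and sends each line to a plane through the origin. The following shows that no equivariant algebraic map of this kind exists in our setting.

\begin{cor}\label{cor:fock}
Let $F$ be a representation of $\tG$ over $k$, and let $\iota\colon\hGr(k)\to F$ be an equivariant map. Suppose that $\mu\circ\iota$ is a non-zero section of $\cL^m$ for some linear form $\mu$ on $F$. Then, $\iota$ sends any family of points lying above distinct lattices to a linearly independent family.
\end{cor}
\begin{proof}
A linear relation between the images is also satisfied by the values of every translate of $\mu\circ\iota$. So, it is trivial by Theorem \ref{thm:finite}.
\end{proof}

\begin{cor}
Let $\cO=W(k)$, and let $\widetilde{\SL}_n(\mathbb{Q}_p)$ be the preimage of $\SL_n(\mathbb{Q}_p)$ in $\tG$. Every non-zero subrepresentation of $M$ which is closed for the inverse limit topology surjects, equivariantly for $\widetilde{\SL}_n(\mathbb{Q}_p)$, onto the full induced representation
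\[
\prod_{\Lambda\in\SL_n(\mathbb{Q}_p)/\SL_n(\Z_p)}\cL^m_\Lambda .
\]
\end{cor}
\begin{proof}
There are only finitely many $\Z_p$-lattices between $p^b\Z_p^n$ and $p^{-b}\Z_p^n$, so Theorem \ref{thm:discrete} applies.
\end{proof}

The next two examples show that Theorem \ref{thmi:main} fails in equal characteristic, and for finite residue fields. In both we take $m=1$.

\begin{eg}
Replace $K$ by $k(\!(t)\!)$, and $\Gr$ by the perfection of the usual affine Grassmannian. Let $M'$ consist of the sections which restrict to a linear form on each line. This is a subrepresentation defined by relations between triples of points, so it is closed for the topology of pointwise convergence. It contains the Pl\"ucker coordinates, and in particular sections $s_0$ and $s_1$ which restrict to $1$ and $a$ on $\ell$. It does not contain $(s_0^{p-1}s_1)^{1/p}$, which restricts to $a^{1/p}$. Our argument breaks down in Proposition \ref{prop:zero}, where one now has $w^p=1$.
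\end{eg}

\begin{eg}
Replace $k$ by $\mathbb{F}_q$. The sections vanishing on $\Gr(\mathbb{F}_q)$ form a closed subrepresentation. Ample line bundles on perfections of projective schemes have no higher cohomology, even after twisting by the ideal of a perfect closed subscheme. So, there are global sections $s_0$ and $s_1$ which restrict to $1$ and $a$ on $\ell$. The subrepresentation does not contain $s_0$, but it contains the non-zero section
\[
\big(s_0^{q^2-q-1}(s_0s_1^q-s_0^qs_1)\big)^{1/q^2}.
\]
\end{eg}

\subsection{The inverse limit topology}\label{ss:open}

We end by stating what remains of the question of Bhatt and Scholze for $n\geqslant3$. Take $m=1$. Irreducibility for the inverse limit topology amounts to a positive answer to the following.

\begin{question}
Does every non-zero subrepresentation of $\rH^0(\Gr,\cL)$ surject onto $\rH^0(Y,\cL)$, for every $b$ and every perfect closed subscheme $Y\subseteq X_b$?
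\end{question}

Theorems \ref{thm:finite} and \ref{thm:line} give a positive answer when $Y$ has dimension zero, and when $Y$ is a line. We have not proved it for general $Y$. The obstacle is that a linear form on $\rH^0(Y,\cL)$ need not have finite support, so that the minimal support arguments behind Theorem \ref{thm:reduction} do not apply to it.

\end{document}
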